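\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbb{E}_{\mathsf{B}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ball}{B}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
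\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{hypothesis}[1]
{\par\medskip\noindent\textbf{Hypothesis #1.}\ \itshape}{\par\medskip}

\begin{document}
\title{Random gluing of metric spaces:\\ a short proof of the dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent copies of a $d$-dimensional random metric space are glued one after
the other at random points, the $n$-th copy having size about $n^{-\alpha}$ and
weight about $n^{-\beta}$. S\'enizergues proved that the completed structure is
compact and that its leaves have Hausdorff dimension $1/\alpha$, except when
$\beta>1$ and $\alpha<1/d$, where the dimension is
\[\frac{2\beta-1-2\sqrt{(\beta-1)(\beta-\alpha d)}}{\alpha}.\]
We give a short and self-contained proof of the whole theorem. The exceptional
upper-bound comes from one explicit covering, in which the radius used on a block
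is read from the product of the labels of its ancestors. All the lower-bounds come
from a single second moment computation, valid for every $\alpha$, $\beta$ and $d$.
\end{abstract}

\section{Introduction}

Aldous \cite{Aldous} built the Brownian tree from a sequence of segments of random
lengths, attaching each one at a uniform point of the union of the earlier ones.
Curien and Haas \cite{CH} ran this procedure with deterministic lengths of order
$n^{-\alpha}$ and found a compact tree whose leaves have dimension $1/\alpha$.
S\'enizergues \cite{Sen} then replaced the segments by random metric spaces, with
weights chosen separately from their sizes, and discovered that summable weights can
make the dimension drop below $1/\alpha$. The purpose of this paper is to give a
simpler proof of his theorem.

\paragraph{Definition of the model and main result}
Fix scaling factors $\lambda_n>0$ and weights $w_n\geq0$, for $n\geq 1$, with
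$w_1>0$. Let $(\sB,\sD,\rho,\nu)$ be a random compact metric space with a root
$\rho$ and a probability measure $\nu$, and let $(\sB_n,\sD_n,\rho_n,\nu_n)$ be
independent copies of it. The \emph{block} $\bb_n$ is the space $\sB_n$ with distance
$\bd_n=\lambda_n\sD_n$ and measure $w_n\nu_n$. Start from $\cT_1=\bb_1$. Given $\cT_n$,
let $\bar\mu_n$ be the sum of the measures of its blocks, normalised to have mass $1$.
Sample $X_n$ according to $\bar\mu_n$, and form $\cT_{n+1}$ by identifying the root of
$\bb_{n+1}$ with $X_n$. We write $\cT$ for the completion of $\cT^*=\bigcup_n\cT_n$,
and $\cL=\cT\setminus\cT^*$ for the set of \emph{leaves}. The hypotheses in the
following statement are recalled just after it, and $1/0=\infty$.

\begin{theorem}[{S\'enizergues \cite[Theorem~1]{Sen}}]\label{thm:main}
Let $d\geq0$, $\alpha>0$ and $\beta\in\mathbb{R}$. Assume $H_d$ and one of
$\bigcirc_{\alpha,\beta}$, $\square_{\alpha,1}$, $\diamond_{\alpha,\beta}$. With
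probability one, $\cT$ is compact and
\[\dimH(\cL)=\begin{cases}
\dfrac{2\beta-1-2\sqrt{(\beta-1)(\beta-\alpha d)}}{\alpha}
&\text{if $\beta>1$ and $\alpha<1/d$,}\\[2mm]
\dfrac1\alpha&\text{otherwise.}\end{cases}\]
\end{theorem}

\paragraph{Hypotheses of the theorem}
Set $W_n=w_1+\dots+w_n$ and $q_n=w_n/W_n$, and for $\epsilon>0$,
\[G^\epsilon=\{k: w_k\geq k^{-\beta-\epsilon},\ \lambda_k\geq k^{-\alpha-\epsilon}\},\qquad
G_n^\epsilon=\{n\leq k\leq 2n: w_k\geq n^{-\beta-\epsilon},\ \lambda_k\geq n^{-\alpha-\epsilon}\}.\]
Each of the three hypotheses on the sequences requires $\lambda_n\leq n^{-\alpha+o(1)}$
and $w_n\leq n^{-\beta+o(1)}$, together with the following, for every $\epsilon>0$.
\begin{hypothesis}{$\bigcirc_{\alpha,\beta}$}
$\beta<1$, $W_n=n^{1-\beta+o(1)}$, and
$\liminf_{n}W_n^{-1}\sum_{k\leq n}w_k\ind{k\in G^\epsilon}>0$.
\end{hypothesis}
\begin{hypothesis}{$\square_{\alpha,1}$}
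$\beta=1$, and
$(\log\log\log n)^{-1}\sum_{n\leq k\leq n^{1+\epsilon}}q_k\ind{k\in G^\epsilon}\to\infty$.
\end{hypothesis}
\begin{hypothesis}{$\diamond_{\alpha,\beta}$}
$\beta>1$, and $\#G_n^\epsilon=n^{1+o(1)}$.
\end{hypothesis}
\noindent The last hypothesis concerns the blocks. Here $\Ball(z,r)$ denotes an open ball.
\begin{hypothesis}{$H_d$}
The three conditions below hold.
\begin{enumerate}
\item If $d=0$, then $\sB$ is finite, $\nu$ charges each of its points, and
$\Prob(\#\sB\geq2)>0$. If $d>0$, there is an increasing $\varphi:[0,1]\to[0,d/2]$ with
$\varphi(0+)=0$ such that, almost surely, for some random $r_0\in(0,1)$,
\[r^{d+\varphi(r)}\leq\nu(\Ball(z,r))\leq r^{d-\varphi(r)}
\qquad\text{for all $z\in\sB$ and $r<r_0$.}\]
\item The least number $\mathcal N_r(\sB)$ of balls of radius $r$ that cover $\sB$
satisfies $\E[\mathcal N_r(\sB)]\leq r^{-d+o(1)}$ as $r\to0$.
\item All the moments of $\diam(\sB)$ are finite.
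\end{enumerate}
\end{hypothesis}

\paragraph{Motivations}
The proof in \cite{Sen}, which is the only one we know of, obtains the exceptional
upper-bound as the limit of an infinite recursion of coverings. It has two separate
lower-bounds. For $\beta\leq1$, it uses the limit of $\bar\mu_n$ and all the moments
of a P\'olya urn. For $\beta>1$, it cuts the blocks into fragments, proves exponential
concentration for the mass glued on each fragment, and counts the fragments that meet
a ball, distinguishing $d=0$ from $d>0$ and treating the three signs of $\alpha d-1$
separately. A zero-one law completes the argument.

None of these steps is needed here. Beyond standard probability and measure theory,
we only quote the energy criterion for Hausdorff dimension. The proof also uses a
little less than the theorem assumes. The lower estimate on $\nu(\Ball(z,r))$ plays no
role, and the sequences enter only through Lemma~\ref{lem:sequences}. For example,
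$\lambda_n=n^{-\alpha}$ and $w_n=1/n$ do not satisfy $\square_{\alpha,1}$, but they
satisfy the conclusion of that lemma, so that $\dimH(\cL)=1/\alpha$ for them too.

\paragraph{Indications on the proofs}
A leaf is reached through a sequence of blocks with labels $n_0<n_1<\cdots$. When
$\beta>1$, few labels $n_k$ have a large ancestral product $n_0\cdots n_{k-1}$, so the
corresponding blocks can be covered coarsely at little cost. The inequality of
arithmetic and geometric means shows that the resulting covering misses no leaf.

For the lower-bound, we cut the labels into windows $[N,N^\gamma)$ and restrict
$\bar\mu_n$ to the points whose path from the root travels far inside some block of each
window. The expected energy of the restricted measure factorises over the windows. In
both bounds, the square root comes from an inequality of the form $u+v\geq2\sqrt{uv}$.

\paragraph{Related works}
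We keep several ideas from \cite{Sen}: deducing compactness from a bound on the number
of ancestors, covering a block by small balls that also contain its late children, and
working along scales $N_{k+1}\approx N_k^\gamma$ with an optimised $\gamma$. The laws
of one and two typical points (Lemma~\ref{lem:points}) go back to \cite{CH}, where they
give the lower-bound for segments of infinite total length. For the underlying weighted
recursive tree of Borovkov and Vatutin \cite{BV}, they appear in the work of Mailler
and Uribe Bravo \cite{MUB} and, as many-to-few lemmas, in that of Pain and
S\'enizergues \cite{PS}. The latter authors also make a second moment argument succeed
with probability close to one by neutralising the first vertices. Bounding the expected
energy of a restricted and renormalised measure is a classical method, see Lyons
\cite{Lyons}. The comparison of a term with the product of its predecessors in
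Lemma~\ref{lem:jumps} resembles an argument of {\L}uczak \cite{Luczak} on continued
fractions. Dimensions of other glued spaces are computed in \cite{BR,Sen2,SSS}.
The contributions of this paper are the covering of Section~\ref{sec:fine} and the
uniform lower-bound of Section~\ref{sec:lower}.

\paragraph{Plan of the paper}
Section~\ref{sec:framework} introduces coordinates and merges the three hypotheses on
the sequences. Section~\ref{sec:points} describes ancestral lines and typical points.
The upper-bounds are proved in Section~\ref{sec:upper} and the lower-bounds in
Section~\ref{sec:lower}. The Appendix states two standard facts on Hausdorff dimension
and checks Lemma~\ref{lem:sequences}.

\section{General framework}\label{sec:framework}

\subsection{Construction}
As in \cite{Aldous,CH,Sen}, we give each block its own coordinate. The $\sB_n$ are
realised as random compact subsets of a fixed Polish space, and we work in the complete
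metric space
\[E=\Big\{x\in\prod_{n\geq1}\sB_n:\ \sum_n\bd_n(\rho_n,x_n)<\infty\Big\},\qquad
\dist(x,y)=\sum_n\bd_n(x_n,y_n).\]
A finite sequence $(x_1,\dots,x_n)$ is identified with
$(x_1,\dots,x_n,\rho_{n+1},\rho_{n+2},\dots)$. Let $\cT_1=\bb_1=\sB_1$. Given
$\cT_n\subset\sB_1\times\dots\times\sB_n$, choose the \emph{parent} of $n+1$ to be
$k\leq n$ with probability $w_k/W_n$, independently of the blocks and of the earlier
choices. Then sample $X_n\in\bb_k$ according to $\nu_k$ and set
\[\bb_{n+1}=\{X_n\}\times\sB_{n+1},\qquad \cT_{n+1}=\cT_n\cup\bb_{n+1}.\]
This realises the gluing, and $\cT$ is the closure of $\cT^*$ in $E$.

\subsection{Some notation}
The parent relation makes the labels $1,2,\dots$ into a tree, the \emph{genealogy},
which is independent of the spaces $\sB_n$. We write $i\prec n$ if $i$ is a strict
ancestor of $n$, and $i\preceq n$ if equality is allowed. The closure of
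$\bigcup_{m\succeq n}\bb_m$ is denoted by $\cT(\bb_n)$. We write $\EB$ for the
conditional expectation given all the spaces $(\sB_n,\sD_n,\rho_n,\nu_n)$.

The assumptions of Theorem~\ref{thm:main} are in force from now on. We set
$b=\max(\beta-1,0)$ and
\begin{equation}\label{eq:Phi}
\Phi(t)=t+\frac{\big(\sqrt{b+1-\alpha t}-\sqrt b\big)^2}{\alpha}
=\frac{2b+1-2\sqrt{b(b+1-\alpha t)}}{\alpha},\qquad 0\leq t\leq\frac1\alpha .
\end{equation}
Note that $\Phi(t)=1/\alpha$ if $b=0$ or $t=1/\alpha$. The theorem thus asserts that
$\dimH(\cL)=\Phi(\min(d,1/\alpha))$. The next lemma, proved in
Appendix~\ref{app:computations}, contains all that we use about the two sequences.

\begin{lemma}\label{lem:sequences}
We have $\lambda_n\leq n^{-\alpha+o(1)}$ and $q_n\leq n^{-1-b+o(1)}$. Moreover, for
every $\epsilon>0$ and all sufficiently large real $N$,
\begin{equation}\label{eq:enough}
\sum_{N\leq n<N^{1+\epsilon}}q_n\ind{\lambda_n\geq N^{-\alpha-\epsilon}}
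\geq N^{-b-\epsilon}.
\end{equation}
\end{lemma}

\section{Study of typical points}\label{sec:points}

The first lemma serves for the upper-bounds and the second for the lower-bounds.

\begin{lemma}\label{lem:ancestors}
For every non-negative function $f$ and every $n$, we have
$\E\big[\prod_{i\prec n}f(i)\big]\leq\exp\big(\sum_{i<n}q_if(i)\big)$.
\end{lemma}
\begin{proof}
The ancestral line of $n$ equals $1=n_0<\dots<n_k=n$ with probability
$\prod_{j<k}w_{n_j}/W_{n_{j+1}-1}\leq\prod_{j<k}q_{n_j}$. Summing over the subsets of
$\{1,\dots,n-1\}$ bounds the expectation by $\prod_{i<n}(1+q_if(i))$.
\end{proof}

Define measures on $\sB_i$ and on $\sB_i\times\sB_i$ by
\[\theta_i=(1-q_i)\delta_{\rho_i}+q_i\nu_i,\qquad
\sigma_i=\theta_i\otimes\theta_i-q_i^2\,\nu_i\otimes\nu_i,\]
and let $\Delta_i$ be the image of $\theta_i$ under $z\mapsto(z,z)$. Expanding the
product shows that
\begin{equation}\label{eq:sigma}
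0\leq\sigma_i\leq\theta_i\otimes\theta_i,\quad\text{and $\sigma_i$-almost every pair
has an entry equal to $\rho_i$.}
\end{equation}
We view a pair $(x,y)$ of points of $\cT_n$ as the element $((x_i,y_i))_{i\leq n}$ of
$\prod_{i\leq n}(\sB_i\times\sB_i)$.

\begin{lemma}\label{lem:points}
For every $n\geq1$, we have $\EB[\bar\mu_n]=\theta_1\otimes\dots\otimes\theta_n$ and
\[\EB[\bar\mu_n\otimes\bar\mu_n]=\sum_{\ell=1}^nq_\ell^2\,Q_{\ell,n},\quad\text{where}\quad
Q_{\ell,n}=\Delta_1\otimes\dots\otimes\Delta_{\ell-1}\otimes(\nu_\ell\otimes\nu_\ell)
\otimes\sigma_{\ell+1}\otimes\dots\otimes\sigma_n.\]
\end{lemma}
The term of index $\ell$ describes two points whose paths from the root separate in
$\bb_\ell$.
\begin{proof}
Both formulas hold for $n=1$, since $q_1=1$. For $n\geq2$,
\[\bar\mu_n=(1-q_n)\,\bar\mu_{n-1}\otimes\delta_{\rho_n}+q_n\,\delta_{X_{n-1}}\otimes\nu_n,\]
and averaging over $X_{n-1}$ turns $\delta_{X_{n-1}}$ into $\bar\mu_{n-1}$. This gives
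the first formula by induction. Now expand $\bar\mu_n\otimes\bar\mu_n$ into four terms.
Three of them contain $\delta_{X_{n-1}}$ at most once, and their expectations add up to
$\EB[\bar\mu_{n-1}\otimes\bar\mu_{n-1}]\otimes\sigma_n$. By the first formula, the fourth
has expectation $q_n^2Q_{n,n}$. The second formula follows by induction.
\end{proof}

\section{Upper-bounds and compactness}\label{sec:upper}

\subsection{General upper-bound and compactness}

\begin{proposition}\label{prop:compact}
Let $0<\alpha'<\alpha$. The following hold almost surely.
\begin{enumerate}
\item There is a random $C<\infty$ such that $\diam\cT(\bb_n)\leq Cn^{-\alpha'}$ for all $n$.
\item For every $x\in\cL$ there are labels $1=n_0<n_1<\cdots$, each the parent of the
next, such that $x\in\cT(\bb_{n_k})$ for all $k$.
\item The space $\cT$ is compact and $\dimH(\cL)\leq1/\alpha$.
\end{enumerate}
\end{proposition}
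\begin{proof}
(i) Let $\epsilon=(\alpha-\alpha')/4$ and $h(n)=\#\{i:i\preceq n\}$. By
Lemma~\ref{lem:ancestors} with $f\equiv e$,
\[\Prob(h(n)>n^\epsilon)\leq\exp\Big(1-n^\epsilon+e\sum_{i<n}q_i\Big),\]
which is summable because $\sum_{i<n}q_i\leq n^{o(1)}$. By $H_d$(iii), the
probabilities $\Prob(\diam\sB_n>n^\epsilon)$ are summable too. The Borel--Cantelli lemma
yields a random $C'<\infty$ with $h(n)^2\diam\bb_n\leq C'n^{-\alpha'}$ for all $n$.
If $m\succeq n$, the distance from a point of $\bb_m$ to the root of $\bb_n$ is
therefore at most
\[\sum_{n\preceq i\preceq m}\diam\bb_i\leq C'n^{-\alpha'}\sum_{h\geq1}h^{-2}.\]

(ii) Consider the union of $\bb_n$ and of the sets $\cT(\bb_m)$, where $m$ ranges over
the children of $n$. It is closed, since these closed sets all meet $\bb_n$ and their
diameters tend to $0$. Hence it equals $\cT(\bb_n)$. A leaf in $\cT(\bb_n)$ thus lies in
$\cT(\bb_m)$ for some child $m$ of $n$, and we iterate from $\cT=\cT(\bb_1)$.

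(iii) A block $\bb_m$ with $m>n$ is contained in $\cT(\bb_i)$, where $i\preceq m$ is the
first label exceeding $n$ on its ancestral line, and $\cT(\bb_i)$ meets $\cT_n$. So all of
$\cT$ is within distance $Cn^{-\alpha'}$ of the compact set $\cT_n$. Being complete and
totally bounded, $\cT$ is compact. By (ii), every leaf lies in $\cT(\bb_n)$ for infinitely
many $n$. By (i) and Lemma~\ref{lem:hausdorff}(i), $\dimH(\cL)\leq1/\alpha'$, and we let
$\alpha'\uparrow\alpha$ along a sequence.
\end{proof}

\subsection{Upper-bound for \texorpdfstring{$\beta>1$ and $\alpha<1/d$}{beta>1 and alpha<1/d}}
\label{sec:fine}

\begin{proposition}\label{prop:upper}
If $b>0$ and $\alpha d<1$, then $\dimH(\cL)\leq\Phi(d)$ almost surely.
\end{proposition}

\subsubsection{Idea of the proof}
A covering of $\bb_n$ by balls of radius about $M^{-\alpha}$ also covers $\cT(\bb_m)$
for every child $m\geq M$ of $n$, and its $s$-dimensional cost is about
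$n^{-\alpha d}M^{-\alpha(s-d)}$. Put $\Pi_n=\prod_{i\prec n}i$. By
Lemma~\ref{lem:ancestors}, the moments of $\Pi_n$ of order less than $b$ are bounded in
$n$. We can therefore afford a cost slightly below $n^{-1}\Pi_n^b$ for the block $\bb_n$,
and this dictates a threshold $M=M_n$. What has to be checked is that every infinite line
of descent jumps over its threshold infinitely often, which is a deterministic fact.

\subsubsection{Study of increasing sequences}

\begin{lemma}\label{lem:jumps}
Let $a,b',c>0$ satisfy $|\sqrt a-\sqrt{b'+c}|<\sqrt{b'}$. For any integers
$1=n_0<n_1<\cdots$, there are infinitely many $k$ such that
$n_{k+1}^a\geq n_k^c\,(n_0\cdots n_{k-1})^{-b'}$.
\end{lemma}
\begin{proof}
Squaring the assumption gives $\vartheta:=(a+c)/\big(2\sqrt{a(b'+c)}\big)<1$. Let
$S_k=\log(n_0\cdots n_k)$. If the conclusion fails, then
$a(S_{k+1}-S_k)<c(S_k-S_{k-1})-b'S_{k-1}$ for all large $k$, and so
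\[(a+c)S_k>aS_{k+1}+(b'+c)S_{k-1}\geq2\sqrt{a(b'+c)S_{k+1}S_{k-1}}.\]
Thus $S_{k+1}/S_k<\vartheta^2S_k/S_{k-1}$ for all large $k$. These ratios then tend to
$0$, although they are all greater than $1$.
\end{proof}

\subsubsection{Construction of the covering}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $\alpha'\in(0,\alpha)$, $b'\in(0,b)$, $d'\in(d,1/\alpha)$ and $c>1-\alpha'd'$, and
then $a$ as in Lemma~\ref{lem:jumps}. Set
\[s=d'+\frac a{\alpha'},\qquad \Pi_n=\prod_{i\prec n}i,\qquad
M_n=\max\Big(n,\ \big(n^c\,\Pi_n^{-b'}\big)^{1/a}\Big).\]
Fix $n_*$ such that $\lambda_n\leq n^{-\alpha'}$ for all $n\geq n_*$. For such $n$, the
block $\bb_n$ can be covered by $R_n:=\mathcal N_{(n/M_n)^{\alpha'}}(\sB_n)$ balls of
radius $M_n^{-\alpha'}$. Replace them by the balls of $\cT$ with the same centres and
radius $(1+C)M_n^{-\alpha'}$, where $C$ is given by Proposition~\ref{prop:compact}(i).
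The enlarged balls cover $\cT(\bb_m)$ for every child $m\geq M_n$ of $n$.

Let $x\in\cL$, and let $(n_k)$ be as in Proposition~\ref{prop:compact}(ii). By
Lemma~\ref{lem:jumps}, we have $n_{k+1}\geq M_{n_k}$ for infinitely many $k$. Hence $x$
belongs to infinitely many of our balls.

By $H_d$(ii), there is a constant $C_1$ with $\E[\mathcal N_r(\sB)]\leq C_1r^{-d'}$ for
all $r\in(0,1]$. As $M_n$ depends only on the genealogy, it is independent of $\sB_n$, and
\[\E\big[R_nM_n^{-\alpha's}\big]\leq C_1n^{-\alpha'd'}\,\E\big[M_n^{-a}\big]
\leq C_1n^{-\alpha'd'-c}\,\E\big[\Pi_n^{b'}\big]
\leq C_1n^{-\alpha'd'-c}\exp\Big(\sum_{i\geq1}q_i\,i^{b'}\Big),\]
using Lemma~\ref{lem:ancestors} in the last step. The series in the exponential converges
since $b'<b$, and we have $\alpha'd'+c>1$. So $\sum_{n\geq n_*}R_nM_n^{-\alpha's}<\infty$
almost surely, and $\dimH(\cL)\leq s$ by Lemma~\ref{lem:hausdorff}(i). Finally, along a
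sequence of admissible parameters, let $(\alpha',b',d',c)\to(\alpha,b,d,1-\alpha d)$ and
$\sqrt a\to\sqrt{b+1-\alpha d}-\sqrt b$. Then $s\to\Phi(d)$.
\end{proof}

\section{Lower-bounds}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Suppose either that $t=0$, or that $b>0$ and $0<t<\min(d,1/\alpha)$. Then
$\dimH(\cL)\geq\Phi(t)$ almost surely.
\end{proposition}

We fix such a $t$ and some $s\in(t,\Phi(t))$, and construct a measure of finite
$s$-energy on $\cL$.

\subsection{Construction of the windows}
Put $a=\alpha(s-t)$. By \eqref{eq:Phi} we have $\sqrt a+\sqrt b<\sqrt{b+1-\alpha t}$,
that is,
\[1-\alpha t>a+2\sqrt{ab}=\inf_{\gamma>1}\Big(\gamma a+\frac b{\gamma-1}\Big).\]
We can therefore choose $\gamma>1$, and then $\epsilon\in(0,\gamma-1)$, such that
\begin{equation}\label{eq:tau}
\tau:=1-5\epsilon-\frac{b+2\epsilon}{\gamma-1}-(\alpha+2\epsilon)\big(t+\gamma(s-t)\big)>0.
\end{equation}
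In particular $\epsilon<1/5$. For $k\geq0$, define a scale, a \emph{window} and a radius by
\[N_k=2^{\gamma^k},\qquad I_k=\{n:N_k\leq n<N_{k+1}\},\qquad r_k=N_k^{-\alpha-2\epsilon}.\]
By Lemma~\ref{lem:sequences}, for all large $k$,
\begin{equation}\label{eq:squares}
\sum_{n\in I_k}q_n^2\leq N_k^{-1-2b+\epsilon}.
\end{equation}
For $n\in I_k$, call a point $z\in\sB_n$ \emph{high} if $\bd_n(\rho_n,z)\geq r_k$, and
\emph{regular} if
\[z=\rho_n\qquad\text{or}\qquad\int\bd_n(z,z')^{-t}\,\nu_n(\dd z')\leq r_k^{-t}.\]
We use the convention $0^0=1$, so that all points are regular when $t=0$. Let
\[A_k=\{x\in E:\ x_n\text{ is regular for all $n\in I_k$, and high for at least one
$n\in I_k$}\}.\]
This set constrains only the coordinates in $I_k$. We denote by $p_k$ its measure under
$\bigotimes_{n\in I_k}\theta_n$, which is a function of the spaces $\sB_n$ alone.

\subsection{Mass estimation}

\begin{lemma}\label{lem:mass}
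Almost surely, $p_k\geq N_k^{-b-2\epsilon}$ for all large $k$.
\end{lemma}
\begin{proof}
Given $\sB$, let $Z$ have law $\nu$. By $H_d$(i), the number
$\kappa:=\frac12\Prob(\sD(\rho,Z)>0)$ is positive. Also
$V:=\int\sD(Z,z)^{-t}\nu(\dd z)$ is almost surely finite. Indeed, $V=1$ if $t=0$. If
$0<t<t'<d$, then $\nu(\Ball(Z,r))\leq r^{t'}$ for small $r$, while
$V=t\int_0^\infty r^{-t-1}\nu(\Ball(Z,r))\,\dd r$. For large $k$ we thus have
\[\Prob\big(\sD(\rho,Z)\geq N_k^{-\epsilon},\ V\leq N_k^{\epsilon t}\big)\geq\kappa .\]

For $n\in I_k$, let $u_n$ be the $\theta_n$-measure of the points that are both regular
and high, and let $U_k=\sum_{n\in I_k}u_n$. The variables $u_n\in[0,q_n]$ are independent.
If $\lambda_n\geq N_k^{-\alpha-\epsilon}$, then $r_k/\lambda_n\leq N_k^{-\epsilon}$, and the
last display gives $\E[u_n]\geq\kappa q_n$. So $\E[U_k]\geq\kappa N_k^{-b-\epsilon}$ for
large $k$, by \eqref{eq:enough}. Chebyshev's inequality and \eqref{eq:squares} give
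\[\Prob\Big(U_k<\frac\kappa2N_k^{-b-\epsilon}\Big)\leq4\kappa^{-2}N_k^{-1+3\epsilon}.\]
This is summable, so almost surely $U_k\geq\frac\kappa2N_k^{-b-\epsilon}$ for all large $k$.

Let $v_n\leq q_n$ be the $\theta_n$-measure of the points that are not regular. Then
$\sum_nv_n<\infty$, because either $t=0$ and $v_n=0$, or $b>0$ and $\sum_nq_n<\infty$. Since
$0\leq1-v_n-u_n\leq(1-v_n)e^{-u_n}$,
\[p_k=\prod_{n\in I_k}(1-v_n)-\prod_{n\in I_k}(1-v_n-u_n)
\geq\big(1-e^{-U_k}\big)\prod_{n\in I_k}(1-v_n).\]
The last product tends to $1$, and the lemma follows.
\end{proof}

\subsection{Control on the energy}
We now condition on the spaces $\sB_n$, so that the sets $A_k$ and the numbers $p_k$ are
deterministic. Let $j$ be so large that \eqref{eq:squares} and the bound of
Lemma~\ref{lem:mass} hold for all $k\geq j$. For $K\geq j$, define a finite measure on
$\cT$ and its truncated energy by
\[\pi_K=\frac{\mathbf 1_{A_j\cap\dots\cap A_K}}{p_j\cdots p_K}\;\bar\mu_{\max I_K},\qquad
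J_K=\iint\frac{\pi_K(\dd x)\,\pi_K(\dd y)}{(\dist(x,y)+r_{K+1})^{s}}.\]
Set $\eta_j=\sum_{k\geq j}N_k^{-\tau}$, which tends to $0$ as $j\to\infty$.

\begin{lemma}\label{lem:energy}
For all $K\geq j$, we have $\EB[(\pi_K(\cT)-1)^2]\leq\eta_j$ and
$\EB[J_K]\leq r_j^{-s}+\eta_j$.
\end{lemma}
\begin{proof}
Write $m=\max I_K$, $A=A_j\cap\dots\cap A_K$ and $P=p_j\cdots p_K$. By
Lemma~\ref{lem:points}, $\EB[\pi_K(\cT)]=1$ and
\[\EB[\pi_K\otimes\pi_K]=P^{-2}\,\mathbf 1_{A\times A}\sum_{\ell\leq m}q_\ell^2\,Q_{\ell,m}.\]
We bound the contributions of the terms of this sum to $\EB[\pi_K(\cT)^2]$ and to
$\EB[J_K]$. Observe first that, if $j\leq k\leq K$ and $\ell<N_k$, then
\begin{equation}\label{eq:separation}
\dist(x,y)\geq r_k\qquad\text{for $Q_{\ell,m}$-almost every $(x,y)\in A\times A$.}
\end{equation}
Indeed, $x_n$ is high for some $n\in I_k$, and then $y_n=\rho_n$ by \eqref{eq:sigma}.

\smallskip
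$\bullet$ \emph{Terms with $\ell<N_j$.} With $n=\min I_j-1$, their sum is
\[\sum_{\ell\leq n}q_\ell^2\,Q_{\ell,m}
=\EB[\bar\mu_n\otimes\bar\mu_n]\otimes\sigma_{n+1}\otimes\dots\otimes\sigma_m .\]
By \eqref{eq:sigma}, this measure gives $A\times A$ a mass of at most $P^2$. These terms
thus contribute at most $1$ to $\EB[\pi_K(\cT)^2]$ and, by \eqref{eq:separation}, at most
$r_j^{-s}$ to $\EB[J_K]$.

\smallskip
$\bullet$ \emph{Terms with $\ell\in I_k$, where $j\leq k\leq K$.} For $Q_{\ell,m}$-almost
every $(x,y)\in A\times A$ we have $\dist(x,y)+r_{K+1}\geq r_{k+1}$. This is trivial if
$k=K$ and follows from \eqref{eq:separation} otherwise. Hence
\[(\dist(x,y)+r_{K+1})^{-s}\leq\bd_\ell(x_\ell,y_\ell)^{-t}\,r_{k+1}^{t-s}.\]
Of the condition $x,y\in A_k$, keep only the regularity of $x_\ell$. The integral against
the product measure $Q_{\ell,m}$ then factorises. A window $I_i$ gives a factor $p_i$ if
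$j\leq i<k$, and at most $p_i^2$ if $k<i\leq K$. The coordinate $\ell$ gives at most
$r_k^{-t}$; here we use that, when $t>0$, the measure $\nu_\ell$ has no atom at
$\rho_\ell$. Every other coordinate gives at most $1$. The total contribution of the terms
$\ell\in I_k$ to $\EB[J_K]$ is therefore at most
\begin{equation}\label{eq:window}
\frac{r_k^{-t}\,r_{k+1}^{t-s}}{p_j\cdots p_{k-1}\;p_k^2}\sum_{\ell\in I_k}q_\ell^2 .
\end{equation}
The same factorisation bounds their contribution to $\EB[\pi_K(\cT)^2]$ by this expression
with numerator $1$, hence also by \eqref{eq:window}. Since
$N_j\cdots N_{k-1}\leq N_k^{1/(\gamma-1)}$, we have
\[r_k^{-t}r_{k+1}^{t-s}=N_k^{(\alpha+2\epsilon)(t+\gamma(s-t))},\qquad
\frac1{p_j\cdots p_{k-1}}\leq N_k^{\frac{b+2\epsilon}{\gamma-1}},\qquad
\frac1{p_k^2}\sum_{\ell\in I_k}q_\ell^2\leq N_k^{-1+5\epsilon}.\]
By \eqref{eq:tau}, the quantity \eqref{eq:window} is at most $N_k^{-\tau}$. Summing over $k$
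gives $\EB[\pi_K(\cT)^2]\leq1+\eta_j$ and $\EB[J_K]\leq r_j^{-s}+\eta_j$.
\end{proof}

\subsection{Obtaining the lower-bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:energy}, the variables
\[\xi_K=(\pi_K(\cT)-1)^2+\frac{\eta_j}{r_j^{-s}+\eta_j}\,J_K\]
satisfy $\EB[\xi_K]\leq2\eta_j$. By Fatou's lemma and Markov's inequality, the event
$\{\liminf_K\xi_K<1/4\}$ has conditional probability at least $1-8\eta_j$. On this event,
there is a subsequence along which $\pi_K(\cT)\in[\frac12,\frac32]$ and $J_K$ is bounded by
some $J<\infty$. As $\cT$ is almost surely compact, a further subsequence converges weakly
to a non-zero finite measure $\pi$ on $\cT$.

For each $r>0$, weak convergence gives
$\iint(\dist(x,y)+r)^{-s}\,\pi(\dd x)\pi(\dd y)\leq J$. Letting $r\downarrow0$, we see that
$\pi$ has finite $s$-energy. For each $k\geq j$, the set of points having a high coordinate
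in $I_k$ is closed and carries $\pi_K$ for all $K\geq k$, so it carries $\pi$. But a point
$x\in\cT^*$ has $x_n=\rho_n$ for all large $n$. Thus $\pi$ is carried by $\cL$, and
$\dimH(\cL)\geq s$ by Lemma~\ref{lem:hausdorff}(ii).

Letting $j\to\infty$ shows that $\dimH(\cL)\geq s$ almost surely. We conclude by letting
$s\uparrow\Phi(t)$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:compact} and~\ref{prop:upper} give compactness and
$\dimH(\cL)\leq\Phi(\min(d,1/\alpha))$. For the reverse inequality, apply
Proposition~\ref{prop:lower} with $t=0$ if $b=0$ or $d=0$, and with a sequence
$t\uparrow\min(d,1/\alpha)$ otherwise.
\end{proof}

\appendix
\section{Appendix}

\subsection{Hausdorff dimension}

\begin{lemma}\label{lem:hausdorff}
Let $F$ be a subset of a metric space and let $s>0$.
\begin{enumerate}
\item If $(O_i)$ is a countable family of sets with $\sum_i(\diam O_i)^s<\infty$, and each
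point of $F$ lies in $O_i$ for infinitely many $i$, then $\dimH(F)\leq s$.
\item If a non-zero finite Borel measure $\pi$ on $F$ has finite $s$-energy
$\iint\dist(x,y)^{-s}\,\pi(\dd x)\pi(\dd y)$, then $\dimH(F)\geq s$.
\end{enumerate}
\end{lemma}
Point (i) follows from the definition of Hausdorff measure, since every tail of the family
covers $F$. Point (ii) is Frostman's energy criterion, see \cite[Theorem~4.27]{MP}.

\subsection{Computations}\label{app:computations}

\begin{proof}[Proof of Lemma~\ref{lem:sequences}]
The bound on $\lambda_n$ is assumed. The bound on $q_n$ follows from $W_n\geq w_1$ if
$\beta\geq1$, and from $W_n=n^{1-\beta+o(1)}$ if $\beta<1$. For \eqref{eq:enough}, let $N$
be large and put $m=\lceil N\rceil$.

Under $\diamond_{\alpha,\beta}$, the total weight $W_\infty$ is finite. Each of the
$m^{1+o(1)}$ labels $n\in G_m^{\epsilon/2}$ is counted in \eqref{eq:enough} and has
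$q_n\geq m^{-\beta-\epsilon/2}/W_\infty$. The sum is thus at least $N^{-b-\epsilon/2+o(1)}$.

In the other two cases $b=0$. Take $\eta\in(0,\epsilon)$ with
$(1+\eta)(\alpha+\eta)<\alpha+\epsilon$, and let $M=\lfloor m^{1+\eta}\rfloor$. Every label
of $G^\eta\cap[m,M]$ is counted in \eqref{eq:enough}, so it suffices that
$\sum_{n=m}^Mq_n\ind{n\in G^\eta}$ be bounded away from $0$ for large $N$. Under
$\square_{\alpha,1}$, this sum tends to infinity. Under $\bigcirc_{\alpha,\beta}$, it is at
least
\[\frac1{W_M}\sum_{n\leq M}w_n\ind{n\in G^\eta}-\frac{W_m}{W_M},\]
where the first term has a positive lower limit and $W_m/W_M=m^{-\eta(1-\beta)+o(1)}\to0$.
\end{proof}

\end{document}
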